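\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\major}{\mathfrak M}
\newcommand{\minor}{\mathfrak m}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sums of five squares of primes from a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a restriction estimate, with an exponent below $6$, for the squares of the integers in a short interval. It follows that every large $n\equiv5\pmod{24}$ has the expected number of representations
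\[
n=p_1^2+\dots+p_5^2,\qquad |p_i-\sqrt{n/5}|\leq n^{2/5+\eps},
\]
with $p_i$ prime. This lowers the exponent $4/9$ of Kumchev and Li.

For six squares, and for almost all sums of three squares, we reach the exponent $1/3$. For almost all sums of four squares we reach the exponent $1/4$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sums of a few squares of primes, all of which are confined to one short interval. For $s\geq3$, let $\mathcal R_s(n,H)$ be the number of solutions in primes of
\[
n=p_1^2+\dots+p_s^2,\qquad |p_i-\sqrt{n/s}|\leq H\quad(1\leq i\leq s).
\]
We call $n$ \emph{admissible} if $n\equiv s\pmod{24}$ and, when $s=3$, also $5\nmid n$. Put
\[
C(q,a)=\sum_{\substack{r\bmod q\\(r,q)=1}}e\Big(\frac{ar^2}{q}\Big),\qquad
A_s(q,n)=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big(\frac{C(q,a)}{\phi(q)}\Big)^se\Big(-\frac{an}{q}\Big).
\]
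For $s\geq5$ the singular series $\mathfrak S_s(n)=\sum_{q\geq1}A_s(q,n)$ converges absolutely, and it is $\asymp1$ for admissible $n$.

\begin{theorem}\label{thm:all}
Let $s\in\{5,6\}$ and $A,\eps>0$. Let $n$ be large, write $x=\sqrt{n/s}$, and suppose that $x^{4/s+\eps}\leq H\leq x^{1-\eps}$. Then
\[
\mathcal R_s(n,H)=\Big(c_s\mathfrak S_s(n)+O_{A,\eps}\big((\log x)^{-A}\big)\Big)\frac{H^{s-1}}{x(\log x)^s},
\]
where $c_5=115/24$ and $c_6=44/5$.
\end{theorem}

Writing $H=x^\theta$, we may thus take any $\theta>4/5$ for five squares and any $\theta>2/3$ for six.

Hua~\cite{Hua} proved in 1938 that every large $n\equiv5\pmod{24}$ is a sum of five squares of primes. Liu and Zhan~\cite{LZ} localised this to $\theta>9/10$ under the generalised Riemann hypothesis. A series of unconditional results, beginning with Bauer~\cite{Bauer}, led to a proof of the same range by Liu, L\"u and Zhan~\cite{LLZ}. Kumchev and Li~\cite{KL} then used a sieve to show that solutions exist when $\theta>8/9$ for five squares and when $\theta>17/20$ for six. These are the best earlier exponents known to us. The later progress of Wei--Wooley~\cite{WW}, Kumchev--Liu~\cite{KLiu}, Matom\"aki--Shao~\cite{MS}, Salmensuu~\cite{Sal} and Wang~\cite{Wang} requires at least seven squares.

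Our proof also allows each prime to have its own centre; see Theorem~\ref{thm:centres}. If some exceptional $n$ are permitted, it works with fewer variables.

\begin{theorem}\label{thm:almost}
Let $s\in\{3,4\}$ and $A,\eps>0$. Then $\mathcal R_s(n,n^{1/s+\eps})>0$ for all but $O_{A,\eps}(N(\log N)^{-A})$ admissible integers $n\leq N$.

For $s=4$ the exponent is sharp: if $0<\delta\leq1$, then $\mathcal R_4(n,\delta n^{1/4})>0$ for at most $12\delta^2N+O(N^{1/2})$ integers $n\leq N$.
\end{theorem}

For three squares this is the range $\theta>2/3$, to be compared with $\theta>17/20$ in~\cite{KL}. For four squares it is the range $\theta>1/2$. Here the previous ranges were $\theta>31/40$ in~\cite{KLiu} and $\theta>11/20$ in~\cite{Wang}.

Both theorems rest on the following estimate, in which the coefficients are arbitrary.

\begin{theorem}\label{thm:restriction}
Let $1/2\leq\theta\leq1$ and $r>4/\theta$. If $x\geq2$ and $x^\theta\leq H\leq x$, then for all complex numbers $b_m$,
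\[
\int_0^1\Big|\sum_{x<m\leq x+H}b_me(\alpha m^2)\Big|^r\rd\alpha\ll_{r,\theta}\frac{H^{r/2}}{xH}\Big(\sum_{x<m\leq x+H}|b_m|^2\Big)^{r/2}.
\]
\end{theorem}

The choice $b_m=1$ shows that the right side has the correct order. The case $\theta=1$ is due to Bourgain~\cite{Bou}. For short intervals, estimates of this kind with $r>6$ have been derived from Vinogradov's mean value theorem; see \cite{Dae,WW,Sal}. The point of Theorem~\ref{thm:restriction} is that it permits $r<6$ when $\theta>2/3$, and $r<5$ when $\theta>4/5$. The four-square case of Theorem~\ref{thm:almost} needs only $r<8$, and the gain there comes from averaging over the centre of the interval by means of~\cite{MRSTT}.

\subsection{Background and outline}

Let $S(\alpha)$ be the sum of $(\log p)e(\alpha p^2)$ over $|p-x|\leq H$. To treat five squares by the circle method, one wants the integral of $|S|^5$ over the minor arcs to be $o(H^4/x)$. The usual starting point is
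\begin{equation}\label{eq:classical}
\int_\minor|S|^5\leq\sup_\minor|S|\int_0^1|S|^4\ll x^\eps H^2\sup_\minor|S|.
\end{equation}
Diagonal solutions prevent any real improvement of the fourth moment, so one needs $\sup_\minor|S|$ to be a little smaller than $H^2/x$. At $\theta=8/9$ this quantity is $H^{7/8}$, which already matches Ghosh's bound~\cite{Gho} for long intervals. At $\theta=4/5$ it is $H^{3/4}$.

We replace \eqref{eq:classical} by a bound for the measure of the set on which $|S|$ is about $H/T$. Up to logarithms and a factor $T^\eps$, we show that this measure is
\begin{equation}\label{eq:sketch}
\ll\frac{T^4}{xH}\Big(1+\frac{x}{H^2}\min(T^4,H)\Big).
\end{equation}
If $\theta>4/5$, the contribution of this set to the fifth moment then decays like a power of $T$. Hence a saving of a large power of $\log x$ on the minor arcs is enough. Such a saving is known from the work of Matom\"aki--Shao~\cite{MS} and Matom\"aki--Shao--Tao--Ter\"av\"ainen~\cite{MSTT}.

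When $T^4\geq H$, the bound \eqref{eq:sketch} follows from the fourth moment. For smaller $T$ we use the Hal\'asz--Montgomery method in the form given to it by Bourgain~\cite{Bou}. Related duality arguments were brought into the Waring--Goldbach problem by Zhao~\cite{Zhao} and Kumchev--Zhao~\cite{KZ}. The method reduces matters to counting pairs of large values at whose difference an unweighted Weyl sum is large.

In a short interval that Weyl sum is large near the rationals $a/q$, but also near the displaced points $a/q+j/(2xq)$ with $|j|\ll T^4x/H^2$. For each $q$ the displacements do not depend on $a$. The sum over $a$ therefore still produces a divisor function on the Fourier side, and the only loss is the number of values of $j$. At $T^4=H$ this loss equals the loss $x/H$ in the fourth moment, so the two bounds fit together.

\subsection*{Limiting cases}
We do not claim that the exponents for three, five or six squares are optimal. At $\theta=4/5$, the bound \eqref{eq:sketch} allows $|S|\approx H^{3/4}$ on a set of measure $1/H$, and such a set would contribute as much as the main term. At this level the Hal\'asz--Montgomery method already uses square-root cancellation in the Weyl sum. On the other hand, Parseval's identity shows that the inequality in Theorem~\ref{thm:restriction} fails for $H=x^\theta$ and $r<2+2/\theta$. We leave the range between these two thresholds open.

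\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects auxiliary results, and Section~\ref{sec:major} treats the major arcs. We prove \eqref{eq:sketch} in Section~\ref{sec:large} and deduce Theorem~\ref{thm:restriction} in Section~\ref{sec:restriction}. Section~\ref{sec:minor} treats the minor arcs. Theorems~\ref{thm:all} and~\ref{thm:almost} are proved in Sections~\ref{sec:all} and~\ref{sec:almost}.

\subsection*{Notation}
We put $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, and we write $\|t\|=\min_{k\in\Z}|t-k|$. The letter $p$ denotes a prime, and $d(m)$ is the number of divisors of $m$. Throughout,
\[
X=xH,\qquad L=\log x.
\]
The number $\eps$ is fixed, while $\eta>0$ may be taken arbitrarily small. Implied constants may depend on $\eps,\eta,\kappa,A,B$ and on any fixed exponents.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mean values}

A set $W\subset\T$ is \emph{$\delta$-separated} if $\|\alpha-\alpha'\|\geq\delta$ for all distinct $\alpha,\alpha'\in W$.

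\begin{lemma}[Large sieve]\label{lem:sieve}
If $W\subset\T$ is $\delta$-separated and $\mathcal N$ is a set of consecutive integers, then for all complex numbers $c_\alpha$,
\[
\sum_{k\in\mathcal N}\Big|\sum_{\alpha\in W}c_\alpha e(k\alpha)\Big|^2\leq(|\mathcal N|+\delta^{-1})\sum_{\alpha\in W}|c_\alpha|^2.
\]
\end{lemma}

\begin{proof}
This is the dual form of \cite[Theorem 7.7]{IK}.
\end{proof}

\begin{lemma}[Truncated divisor function]\label{lem:divisor}
For $G\geq1$ let $d_G(k)$ be the number of positive integers $q\leq G$ that divide $k$. For each fixed integer $\ell\geq1$,
\[
\sum_{0<|k|\leq X}d_G(k)^\ell\ll_\ell XG.
\]
\end{lemma}

\begin{proof}
Expanding the power and using $d(m)\ll m^{1/\ell^2}$, we bound the sum by
\[
\sum_{q_1,\dots,q_\ell\leq G}\frac{2X}{[q_1,\dots,q_\ell]}\leq2X\sum_{m\leq G^\ell}\frac{d(m)^\ell}{m}\ll XG.\qedhere
\]
\end{proof}

\begin{lemma}[Fourth moment]\label{lem:fourth}
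If $1\leq H\leq x$, then
\[
\int_0^1\Big|\sum_{x<m\leq x+H}b_me(\alpha m^2)\Big|^4\rd\alpha\ll x^\eta\Big(\sum_{x<m\leq x+H}|b_m|^2\Big)^2.
\]
\end{lemma}

\begin{proof}
The integral equals $\sum_k|\sum_{m_1^2+m_2^2=k}b_{m_1}b_{m_2}|^2$. The inner sum has $O(x^\eta)$ terms, so the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Quadratic Weyl sums}

\begin{lemma}[Weyl's inequality]\label{lem:weyl}
There is an absolute constant $c>0$ with the following property. Let $M\geq2$ and $0<\delta<1/2$, and suppose that $|\sum_{j\in J}e(\gamma_2j^2+\gamma_1j)|\geq\delta M$ for some interval $J\subset[1,M]$. Then there is a positive integer $t\leq\delta^{-c}$ with $\|t\gamma_i\|\leq\delta^{-c}M^{-i}$ for $i=1,2$.
\end{lemma}

\begin{proof}
See \cite[Lemma 3.1]{MS}.
\end{proof}

For the large value estimates we need a bound with no losses, and so we work with the smoothed sum
\begin{equation}\label{eq:kernel}
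K(\gamma)=\sum_{m\in\Z}\exp\Big(-\frac{\pi(m-x)^2}{H^2}\Big)e(\gamma m^2).
\end{equation}
Bounds of the following shape are classical. We include the short proof.

\begin{lemma}\label{lem:kernel}
There is an absolute constant $C_0\geq1$ such that, if $H\geq1$ and $\gamma=a/q+\beta$ with $(a,q)=1$, $q\leq H$ and $|\beta|\leq1/(qH)$, then
\[
|K(\gamma)|\leq C_0H\big(q+H^2|q\beta|+H\|2xq\beta\|\big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $g(u)=\exp(-\pi(u-x)^2/H^2)e(\beta u^2)$. Poisson summation in each class modulo $q$ gives
\[
K(\gamma)=\frac1q\sum_{j\in\Z}\widehat g\Big(\frac jq\Big)\sum_{r\bmod q}e\Big(\frac{ar^2+jr}{q}\Big).
\]
The Gauss sum has modulus at most $\sqrt{2q}$. Put
\[
w=H^{-2}-2i\beta,\qquad\Delta=(1+4\beta^2H^4)^{1/2},\qquad\lambda=\frac{H}{q\Delta}.
\]
Then $|w|=\Delta/H^2$ and $\operatorname{Re}(1/w)=H^2/\Delta^2$. Evaluating the Gaussian integral, we find that
\[
|\widehat g(j/q)|=\big|w^{-1/2}\exp\big(-\pi(2x\beta-j/q)^2/w\big)\big|=H\Delta^{-1/2}\exp\big(-\pi\lambda^2(2xq\beta-j)^2\big).
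\]
The hypotheses give $\lambda^2\geq1/5$. Hence, for real $\xi$,
\[
\sum_{j\in\Z}e^{-\pi\lambda^2(\xi-j)^2}\leq e^{-\pi\lambda^2\|\xi\|^2/2}\sum_{j\in\Z}e^{-\pi(\xi-j)^2/10}\ll(1+\lambda\|\xi\|)^{-1/2}.
\]
It follows that $K(\gamma)\ll H(q\Delta+H\|2xq\beta\|)^{-1/2}$. Finally, $q\Delta\asymp q+H^2|q\beta|$.
\end{proof}

\subsection{Primes in short intervals}

In this subsection and in Sections~\ref{sec:major} and~\ref{sec:minor}, we fix $\kappa\geq2$, take $x$ to be large, and assume that
\begin{equation}\label{eq:standing}
x^{1/2+\eps}\leq H\leq x^{1-\eps},\qquad y,y_1,\dots,y_s\in[x,\kappa x].
\end{equation}
For $z\geq2$ put
\[
P(z)=\prod_{p<z}p,\qquad V(z)=\prod_{p<z}\Big(1-\frac1p\Big),\qquad\Lambda_z(m)=\frac{\mathbf 1_{(m,P(z))=1}}{V(z)},
\]
and define
\[
S(\alpha;y)=\sum_{|p-y|\leq H}(\log p)e(\alpha p^2),\qquad S_z(\alpha;y)=\sum_{|m-y|\leq H}\Lambda_z(m)e(\alpha m^2).
\]
We say that $y$ is \emph{$B$-regular} if there is a number $z$ such that
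\begin{equation}\label{eq:regular}
\tfrac12L^{1/10}\leq\log z\leq2L^{1/10},\qquad\sup_{\alpha\in\T}|S(\alpha;y)-S_z(\alpha;y)|\leq HL^{-B}.
\end{equation}
The next lemma is the only deep fact about primes that we use.

\begin{lemma}\label{lem:regular}
Let $B>0$ be fixed.
\begin{enumerate}
\item If $H\geq x^{5/8+\eps}$, then every $y\in[x,\kappa x]$ is $B$-regular.
\item Every $y\in[x,2x]$ outside a set of measure $O(xL^{-B})$ is $B$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=\exp((\log N)^{1/10})$, write
\[
E(u,h;N)=\sup_g\Big|\sum_{u<m\leq u+h}(\Lambda(m)-\Lambda_z(m))e(g(m))\Big|,
\]
where $\Lambda$ is the von Mangoldt function and $g$ runs over real polynomials of degree at most $2$. Let $A,\eta>0$. By \cite[Theorem 1.1(ii)]{MSTT}, we have $E(N,h;N)\ll h(\log N)^{-A}$ whenever $N^{5/8+\eta}\leq h\leq N^{1-\eta}$. By \cite[Theorem 1.1(ii)]{MRSTT}, if $N^{1/3+\eta}\leq h\leq N^{1-\eta}$, then $E(u,h;N)\leq h(\log N)^{-A}$ for all $u\in[N,2N]$ outside a set of measure $O(N(\log N)^{-A})$.

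We take $u=y-H$, $h=2H$, $A=B+1$ and $\eta=\eps/2$. For (1) we use $N=u$, and for (2) we use $N=x/2$ and $N=x$. The left endpoint and the proper prime powers contribute $O(L^2(1+Hx^{-1/2}))$, which is negligible.
\end{proof}

\begin{lemma}[Fundamental lemma of the sieve]\label{lem:fundamental}
Let $2\leq z\leq D$. There are real numbers $\lambda_d^\pm$ with $|\lambda_d^\pm|\leq1$, supported on the divisors $d\leq D$ of $P(z)$, such that
\[
\sum_{d\mid m}\lambda_d^-\leq\mathbf 1_{(m,P(z))=1}\leq\sum_{d\mid m}\lambda_d^+
\]
for all $m$ and, uniformly in $q\geq1$,
\[
\sum_{(d,q)=1}\frac{\lambda_d^\pm}{d}=\Big(1+O\big(e^{-\log D/\log z}\big)\Big)\prod_{p<z,\ p\nmid q}\Big(1-\frac1p\Big).
\]
\end{lemma}

\begin{proof}
See \cite[Fundamental Lemma 6.3]{IK}.
\end{proof}

We shall always apply this with $z$ as in \eqref{eq:regular} and $D=\exp(L^{1/2})$. Then $\log D/\log z\geq\frac12L^{2/5}$ and $V(z)^{-1}\ll L^{1/10}$.

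\section{Major-arc analysis}\label{sec:major}

Let $3\leq s\leq6$ and $Q=L^B$, where $B\geq1$ is fixed. The \emph{major arcs} $\major\subset\T$ are the union of the disjoint arcs
\[
\{a/q+\beta:|\beta|\leq Q/X\},\qquad q\leq Q,\quad a\bmod q,\quad(a,q)=1.
\]
The \emph{minor arcs} are $\minor=\T\setminus\major$. We write
\[
\mathfrak S_s(n,Q)=\sum_{q\leq Q}A_s(q,n),\qquad v(\beta;y)=\int_{y-H}^{y+H}e(\beta u^2)\rd u.
\]
Thus $v(\beta;y)=\int\rho_y(t)e(\beta t)\rd t$, where $\rho_y(t)=1/(2\sqrt t)$ on $[(y-H)^2,(y+H)^2]$ and $\rho_y(t)=0$ elsewhere. This function has integral $2H$ and total variation $O(1/x)$, so
\begin{equation}\label{eq:v}
v(\beta;y)\ll H(1+X|\beta|)^{-1}.
\end{equation}
By Fourier inversion, the singular integral attached to $\mathbf y=(y_1,\dots,y_s)$ is
\begin{equation}\label{eq:J}
\mathfrak J(n;\mathbf y):=\int_\R\prod_{i=1}^sv(\beta;y_i)\,e(-n\beta)\rd\beta=\rho_{y_1}*\dots*\rho_{y_s}(n).
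\end{equation}

\begin{lemma}[Singular integral]\label{lem:integral}
Let $\Phi_s$ be the $s$-fold convolution of $\mathbf 1_{[-1/2,1/2]}$. If $\mathbf y=(y,\dots,y)$, then
\[
\mathfrak J(n;\mathbf y)=\frac{2^{s-2}H^{s-1}}{y}\Phi_s\Big(\frac{n-sy^2}{4yH}\Big)+O\Big(\frac{H^s}{x^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\widetilde\rho$ equal $1/(2y)$ on $[y^2-2yH,y^2+2yH]$ and vanish elsewhere. The main term is the $s$-fold convolution of $\widetilde\rho$, evaluated at $n$. Both $\rho_y$ and $\widetilde\rho$ have $L^1$-norm $2H$ and supremum $O(1/x)$, and $\|\rho_y-\widetilde\rho\|_1\ll H^2/x$. Replacing the factors in \eqref{eq:J} one at a time therefore costs $O(H^2x^{-1}\cdot x^{-1}\cdot H^{s-2})$.
\end{proof}

We recall some standard facts about the local factors. The function $A_s(q,n)$ is multiplicative in $q$. For $p\nmid a$, the sum $C(p^j,a)$ vanishes if $p$ is odd and $j\geq2$, or if $p=2$ and $j\geq4$. For odd $p$ we have $C(p,a)=(\frac ap)\tau_p-1$, where $\tau_p$ is the quadratic Gauss sum. Consequently
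\begin{equation}\label{eq:gauss}
C(q,a)/\phi(q)\ll q^{-1/2+\eta}\quad\text{for }(a,q)=1,\qquad A_s(q,n)\ll q^{1-s/2+\eta}.
\end{equation}

\begin{lemma}[Singular series]\label{lem:series}
\leavevmode
\begin{enumerate}
\item If $s\geq5$, then $\mathfrak S_s(n,Q)=\mathfrak S_s(n)+O(Q^{-1/3})$ and $\mathfrak S_s(n)\ll1$. Moreover, $\mathfrak S_s(n)\gg1$ for admissible $n$.
\item If $s\in\{3,4\}$ and $\mathcal N$ is a set of $O(X)$ consecutive integers, then $\mathfrak S_s(n,Q)\geq L^{-1/2}$ for all but $O(XQ^{-1/4})$ admissible $n\in\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_p(n)=\sum_{j\geq0}A_s(p^j,n)$. Put $p^*=p$ for odd $p$ and $2^*=8$. By orthogonality, $\sigma_p(n)$ is $p^*\phi(p^*)^{-s}$ times the number of solutions in reduced residues of
\[
r_1^2+\dots+r_s^2\equiv n\pmod{p^*}.
\]
For admissible $n$ there is always a solution. This is checked directly for $p\leq5$, and for $p\geq7$ it follows from the Cauchy--Davenport theorem, since $3(p-1)/2-2\geq p$. Together with \eqref{eq:gauss}, this proves (1).

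Now let $s\in\{3,4\}$. Then $A_s(p,n)\ll1/p$. For $s=4$ this follows from $|C(p,a)|\leq\sqrt p+1$. For $s=3$ and odd $p$, we use $C(p,a)^3=(\frac ap)\tau_p^3+O(p)$ and $|\sum_a(\frac ap)e(-an/p)|\leq\sqrt p$. Hence, for admissible $n$,
\begin{equation}\label{eq:product}
\prod_{p\leq Q}\sigma_p(n)\gg(\log Q)^{-O(1)}.
\end{equation}
The product is the sum of $A_s(q,n)$ over those $q$ with no prime factor above $Q$. Write it as $\mathfrak S_s(n,Q)+\Sigma_1(n)+\Sigma_2(n)$, where $\Sigma_1$ contains the terms with $Q<q\leq x^{1/2}$ and $\Sigma_2$ contains those with $q>x^{1/2}$.

Rankin's trick with the exponent $1/\log Q$ gives
\[
\Sigma_2(n)\ll\exp\Big(-\frac{L}{2\log Q}\Big)\prod_{p\leq Q}\Big(1+O\Big(\frac1p\Big)\Big)\ll Q^{-1}.
\]
The fractions $a/q$ that occur in $\Sigma_1$ are $x^{-1}$-separated. By Lemma~\ref{lem:sieve} and \eqref{eq:gauss},
\[
\sum_{n\in\mathcal N}|\Sigma_1(n)|^2\ll X\sum_{q>Q}q^{1-s+\eta}\ll XQ^{-1/2}.
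\]
Thus $|\Sigma_1(n)|\leq Q^{-1/8}$ for all but $O(XQ^{-1/4})$ integers $n\in\mathcal N$. Since $\mathfrak S_s(n,Q)$ is real and $\log Q\ll\log L$, part (2) follows from \eqref{eq:product}.
\end{proof}

\begin{proposition}[Major arcs]\label{prop:major}
If $y_1,\dots,y_s$ are $4B$-regular, then for every integer $n$,
\[
\int_\major\prod_{i=1}^sS(\alpha;y_i)\,e(-n\alpha)\rd\alpha=\mathfrak S_s(n,Q)\mathfrak J(n;\mathbf y)+O\Big(\frac{H^s}{XQ}\Big).
\]
\end{proposition}

\begin{proof}
Let $y$ be $4B$-regular, with $z$ as in \eqref{eq:regular}. Let $q\leq Q$, so that $q<z$. If $(r,q)=1$ and $J\subset[y-H,y+H]$ is an interval, then Lemma~\ref{lem:fundamental} gives
\[
\sum_{\substack{m\in J\\m\equiv r\bmod q}}\Lambda_z(m)=\frac{|J|}{\phi(q)}+O\big(H\exp(-L^{1/3})\big).
\]
If $(r,q)>1$, the sum vanishes. For $|\beta|\leq Q/X$, the function $e(\beta u^2)$ has total variation $O(Q)$ on $[y-H,y+H]$. Partial summation and \eqref{eq:regular} therefore yield
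\[
S(a/q+\beta;y)=\frac{C(q,a)}{\phi(q)}v(\beta;y)+O(HQ^{-4}).
\]
The set $\major$ has measure $O(Q^3/X)$, so the integral in the proposition equals
\[
\mathfrak S_s(n,Q)\int_{|\beta|\leq Q/X}\prod_{i=1}^sv(\beta;y_i)\,e(-n\beta)\rd\beta+O\Big(\frac{H^s}{XQ}\Big).
\]
By \eqref{eq:v}, the integral over $|\beta|>Q/X$ is $O(H^sX^{-1}Q^{-2})$. By \eqref{eq:gauss}, we have $\mathfrak S_s(n,Q)\ll Q$. We may therefore extend the integral to $\R$.
\end{proof}

\section{Large value estimates}\label{sec:large}

In this section we assume only that $x\geq2$ and $x^{1/2}\leq H\leq x$. We first describe where the sum $K$ in \eqref{eq:kernel} can be large. For $G\geq1$ put
\[
\mathfrak N(G)=\{\gamma\in\T:|K(\gamma)|\geq C_0HG^{-1/2}\},\qquad Y(G)=1+\frac{Gx}{H^2}.
\]

\begin{lemma}[Displaced arcs]\label{lem:cover}
Let $G\geq1$. For each $q\leq G$ there is a finite set $\mathcal D_q\subset\R$ with $q|\mathcal D_q|\ll GY(G)$, such that every $\gamma\in\mathfrak N(G)$ satisfies
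\[
\Big\|\gamma-\frac aq-\xi\Big\|\leq\frac1X
\]
for some $q\leq G$, some $a\bmod q$ and some $\xi\in\mathcal D_q$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem we may write $\gamma=a/q+\beta$ as in Lemma~\ref{lem:kernel}. If $\gamma\in\mathfrak N(G)$, that lemma gives
\[
q+H^2|q\beta|+H\|2xq\beta\|\leq G.
\]
Let $j$ be an integer nearest to $2xq\beta$. Then
\[
q\leq G,\qquad|j|\leq\frac{2Gx}{H^2}+\frac12,\qquad\Big|\beta-\frac{j}{2xq}\Big|\leq\frac{G}{2qX}.
\]
We may therefore take
\[
\mathcal D_q=\Big\{\frac{j}{2xq}+\frac lX:\ j,l\in\Z,\ |j|\leq2Y(G),\ |l|\leq\frac Gq\Big\}.\qedhere
\]
\end{proof}

\begin{lemma}[Counting differences]\label{lem:pairs}
Let $W\subset\T$ be a $1/X$-separated set with $R$ elements. For $G\geq1$, let $N(G)$ be the number of pairs $(\alpha,\alpha')\in W^2$ with $\alpha-\alpha'\in\mathfrak N(G)$. Then
\[
N(G)\ll GY(G)\Big(G^\eta R^{1+\eta}+\frac{GR^2}{X}\Big).
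\]
\end{lemma}

\begin{proof}
Let $M=\lfloor X/2\rfloor$, so that $M\asymp X$, and consider the Fej\'er kernel
\[
F(\gamma)=\frac1M\sum_{|k|<M}\Big(1-\frac{|k|}{M}\Big)e(k\gamma)=\Big(\frac{\sin\pi M\gamma}{M\sin\pi\gamma}\Big)^2.
\]
It is non-negative, and $F(\gamma)\geq4/\pi^2$ when $\|\gamma\|\leq1/X$. By Lemma~\ref{lem:cover},
\[
N(G)\ll\sum_{q\leq G}\ \sum_{\xi\in\mathcal D_q}\ \sum_{a\bmod q}\ \sum_{\alpha,\alpha'\in W}F\Big(\alpha-\alpha'-\frac aq-\xi\Big).
\]
Put $\widehat W(k)=\sum_{\alpha\in W}e(k\alpha)$ and expand $F$. Since $\mathcal D_q$ does not depend on $a$, the sum over $a$ produces the factor $q\mathbf 1_{q\mid k}$. Estimating the sum over $\xi$ trivially, we obtain
\begin{equation}\label{eq:pairs}
N(G)\ll\frac1X\sum_{q\leq G}q|\mathcal D_q|\sum_{\substack{|k|\leq X\\q\mid k}}|\widehat W(k)|^2\ll\frac{GY(G)}{X}\sum_{|k|\leq X}d_G(k)|\widehat W(k)|^2.
\end{equation}

The term $k=0$ of the last sum is at most $GR^2$. For the other terms, fix an integer $\ell\geq\max(2,1/\eta)$. H\"older's inequality, the bound $|\widehat W(k)|\leq R$ and Lemmas~\ref{lem:sieve} and~\ref{lem:divisor} give
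\begin{align*}
\sum_{0<|k|\leq X}d_G(k)|\widehat W(k)|^2&\leq\Big(R^2\sum_{0<|k|\leq X}d_G(k)^\ell\Big)^{1/\ell}\Big(\sum_{|k|\leq X}|\widehat W(k)|^2\Big)^{1-1/\ell}\\
&\ll(R^2XG)^{1/\ell}(XR)^{1-1/\ell}\leq XG^\eta R^{1+\eta}.
\end{align*}
Inserting these bounds into \eqref{eq:pairs} proves the lemma.
\end{proof}

\begin{proposition}[Large values]\label{prop:large}
Let $f(\alpha)=\sum_{x<m\leq x+H}b_me(\alpha m^2)$, where $\sum|b_m|^2\leq H$. For $T\geq1$, the set $\Omega(T)=\{\alpha\in\T:|f(\alpha)|\geq H/T\}$ satisfies
\[
\operatorname{meas}\Omega(T)\ll\frac{T^{4+\eta}}{X}\Big(1+\frac{x}{H^2}\min(T^4,H)\Big).
\]
\end{proposition}

\begin{proof}
We may suppose that $\eta\leq1/2$, and it is enough to prove the bound with $O(\eta)$ in place of $\eta$. Let $c_0=c_0(\eta)\in(0,1)$ be a small constant.

\emph{Case 1: $T^4>c_0H$.} By Lemma~\ref{lem:fourth},
\[
\operatorname{meas}\Omega(T)\ll\Big(\frac TH\Big)^4x^\eta H^2=\frac{x^\eta T^4}{X}\cdot\frac xH.
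\]
This suffices, because $x\leq H^2\ll T^8$ and $\min(T^4,H)\gg H$.

\emph{Case 2: $T^4\leq c_0H$.} We may assume that $\Omega(T)$ is non-empty. Let $W$ be a maximal $1/X$-separated subset of it, and let $R=|W|$. Then $\operatorname{meas}\Omega(T)\leq2R/X$.

Choose $c_\alpha$ of modulus $1$ with $c_\alpha f(\alpha)=|f(\alpha)|$. The Gaussian weight in \eqref{eq:kernel} is at least $e^{-\pi}$ for $x<m\leq x+H$. By the Cauchy--Schwarz inequality,
\[
\frac{R^2H^2}{T^2}\leq\Big|\sum_{x<m\leq x+H}b_m\sum_{\alpha\in W}c_\alpha e(\alpha m^2)\Big|^2\leq e^\pi H\sum_{\alpha,\alpha'\in W}|K(\alpha-\alpha')|.
\]
Let $G_0$ be the least power of $2$ that is at least $(2e^\pi C_0)^2T^4$. The pairs with $\alpha-\alpha'\notin\mathfrak N(G_0)$ contribute at most $R^2H^2/(2T^2)$ to the right side, and may be discarded.

For each remaining pair, let $G\in\{1,2,4,\dots,G_0\}$ be least such that $\alpha-\alpha'\in\mathfrak N(G)$. Then $K(\alpha-\alpha')\ll HG^{-1/2}$. This follows from minimality if $G>1$, and from the trivial bound $K\ll H$ if $G=1$. Write $Y=Y(T^4)$. Since $G_0\asymp T^4$, Lemma~\ref{lem:pairs} gives
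\begin{equation}\label{eq:halasz}
\frac{R^2}{T^2}\ll\sum_{G\in\{1,2,4,\dots,G_0\}}G^{-1/2}N(G)\ll T^{2+4\eta}YR^{1+\eta}+\frac{T^6YR^2}{X}.
\end{equation}
As $H\leq x$, we have
\[
\frac{T^8Y}{X}=\frac{T^8}{xH}+\frac{T^{12}}{H^3}\leq c_0^2+c_0^3.
\]
The implied constant in \eqref{eq:halasz} does not depend on $c_0$. If $c_0$ is small enough, the last term there can thus be absorbed into the left side. We conclude that $R^{1-\eta}\ll T^{4+4\eta}Y$. Finally, $x\leq H^2$ implies $Y\leq2T^4$, and so $R\ll T^{4+O(\eta)}Y$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:restriction}}\label{sec:restriction}

By homogeneity we may assume that $\sum|b_m|^2=H$. Let $f$ and $\Omega(T)$ be as in Proposition~\ref{prop:large}, and put $\tau=1/\theta-1\in[0,1]$. Then $x\leq H^{1+\tau}$ and $\min(T^4,H)\leq T^{4\tau}H^{1-\tau}$, so that
\[
\frac{x}{H^2}\min(T^4,H)\leq T^{4\tau}.
\]
Hence $\operatorname{meas}\Omega(T)\ll T^{4/\theta+\eta}/X$ for all $T\geq1$. We also have $|f|\leq2H$ by the Cauchy--Schwarz inequality. Choosing $\eta<r-4/\theta$, we obtain
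\[
\int_0^1|f(\alpha)|^r\rd\alpha\leq\sum_{i\geq0}\Big(\frac{2H}{2^i}\Big)^r\operatorname{meas}\Omega(2^i)\ll\frac{H^r}{X}\sum_{i\geq0}2^{i(4/\theta+\eta-r)}\ll\frac{H^r}{X}.
\]
This is the stated bound. \qed

\section{Minor-arc analysis}\label{sec:minor}

We return to the assumptions \eqref{eq:standing} and to the arcs of Section~\ref{sec:major}, with $Q=L^B$. The pointwise bound below comes from a standard Type I argument; compare \cite[Proposition 2.1]{MS}.

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
Let $A\geq1$, and let $B$ be sufficiently large in terms of $A$. If $y$ is $4B$-regular, then $|S(\alpha;y)|\leq HL^{-A}$ for all $\alpha\in\minor$.
\end{lemma}

\begin{proof}
Suppose that $|S(\alpha;y)|>HL^{-A}$. We shall show that $\alpha\in\major$. Let $z$ be as in \eqref{eq:regular} and $D=\exp(L^{1/2})$. Replace $\mathbf 1_{(m,P(z))=1}$ by $\sum_{d\mid m}\lambda_d^+$ in $S_z(\alpha;y)$. By Lemma~\ref{lem:fundamental}, the resulting error is at most
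\[
V(z)^{-1}\sum_{|m-y|\leq H}\sum_{d\mid m}(\lambda_d^+-\lambda_d^-)\ll H\exp(-L^{1/3}).
\]
It follows that
\[
\sum_{d\leq D}|U_d|\geq HL^{-A-1},\qquad\text{where}\quad U_d=\sum_{|dm-y|\leq H}e(\alpha d^2m^2).
\]
Put $\delta=L^{-A-2}$, $M_d=\lfloor3H/d\rfloor$ and $m_d=\lceil(y-H)/d\rceil-1$. In $U_d$ we may write $m=m_d+j$, where $j$ runs over an interval in $[1,M_d]$. Let $\mathcal D$ be the set of $d\leq D$ with $|U_d|\geq\delta M_d$. The other $d$ contribute $O(\delta HL^{1/2})$, and $|U_d|\leq3H/d$ for every $d$. Therefore
\begin{equation}\label{eq:many}
\sum_{d\in\mathcal D}\frac1d\geq\delta.
\end{equation}

For $d\in\mathcal D$, Lemma~\ref{lem:weyl} provides a positive integer $t_d\leq\delta^{-c}$ with
\[
\|t_dd^2\alpha\|\leq\delta^{-c}M_d^{-2},\qquad\|2m_dt_dd^2\alpha\|\leq\delta^{-c}M_d^{-1}.
\]
Since $H\geq x^{1/2+\eps}$, the first inequality gives $2m_d\|t_dd^2\alpha\|\ll\delta^{-c}xD/H^2=o(1)$. The left side of the second inequality thus equals $2m_d\|t_dd^2\alpha\|$, and so $\|t_dd^2\alpha\|\ll\delta^{-c}d^2/X$.

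Hence $\alpha$ lies within $O(\delta^{-c}/X)$ of a fraction with denominator $t_dd^2$. These denominators are $x^{o(1)}$, so all $d\in\mathcal D$ give the same fraction. Write it as $a/q$ in lowest terms. Then $q\mid t_dd^2$ for every $d\in\mathcal D$.

For fixed $t$, the integers $d$ with $q\mid td^2$ are the multiples of a single integer, which is at least $(q/t)^{1/2}$. By \eqref{eq:many},
\[
\delta\leq L\sum_{t\leq\delta^{-c}}\Big(\frac tq\Big)^{1/2},
\]
whence $q\leq L^2\delta^{-3c-2}$. If $B$ is large in terms of $A$, it follows that $q\leq Q$ and $|\alpha-a/q|\leq Q/X$.
\end{proof}

\begin{proposition}[Minor arcs]\label{prop:minor}
Let $4<u\leq8$ and $A\geq1$, and suppose that $H\geq x^{4/u+\eps}$. If $B$ is sufficiently large in terms of $A$, $u$ and $\eps$, and $y$ is $4B$-regular, then
\[
\int_\minor|S(\alpha;y)|^u\rd\alpha\ll\frac{H^u}{XL^A}.
\]
\end{proposition}

\begin{proof}
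Put $\theta=4/u+\eps/2$, which lies in $(1/2,1)$, and fix $r$ with $4/\theta<r<u$. For large $x$ we have $(y-2H)^\theta\leq3H\leq y-2H$. Theorem~\ref{thm:restriction}, applied to the interval $(y-2H,y+H]$, gives
\[
\int_0^1|S(\alpha;y)|^r\rd\alpha\ll\frac{(HL)^r}{X}.
\]
By Lemma~\ref{lem:pointwise}, we may choose $B$ so that $|S(\alpha;y)|^{u-r}\leq H^{u-r}L^{-A-r}$ on $\minor$. The proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We prove a more general statement. Write
\begin{equation}\label{eq:weighted}
R(n;\mathbf y)=\sum_{\substack{p_1^2+\dots+p_s^2=n\\|p_i-y_i|\leq H}}\ \prod_{i=1}^s\log p_i=\int_0^1\prod_{i=1}^sS(\alpha;y_i)\,e(-n\alpha)\rd\alpha.
\end{equation}

\begin{theorem}\label{thm:centres}
Let $s\in\{5,6\}$, $\kappa\geq2$ and $A,\eps>0$. Suppose that $x$ is large, that $x^{4/s+\eps}\leq H\leq x^{1-\eps}$ and that $y_1,\dots,y_s\in[x,\kappa x]$. Then for every integer $n$,
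\[
R(n;\mathbf y)=\mathfrak S_s(n)\mathfrak J(n;\mathbf y)+O\Big(\frac{H^{s-1}}{x(\log x)^A}\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $A\geq1$. Take $B\geq3A$ large enough for Proposition~\ref{prop:minor} with $u=s$. Since $4/s>5/8$, Lemma~\ref{lem:regular}(1) shows that every $y_i$ is $4B$-regular. By H\"older's inequality, the minor arcs contribute to \eqref{eq:weighted} at most
\[
\prod_{i=1}^s\Big(\int_\minor|S(\alpha;y_i)|^s\rd\alpha\Big)^{1/s}\ll\frac{H^s}{XL^A}.
\]
By \eqref{eq:v} we have $\mathfrak J(n;\mathbf y)\ll H^s/X$. Proposition~\ref{prop:major} and Lemma~\ref{lem:series}(1) then show that the major arcs contribute
\[
\mathfrak S_s(n)\mathfrak J(n;\mathbf y)+O(H^sX^{-1}Q^{-1/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Theorem~\ref{thm:centres} with $y_1=\dots=y_s=x=\sqrt{n/s}$. Since $\Phi_5(0)=115/192$ and $\Phi_6(0)=11/20$, Lemma~\ref{lem:integral} gives
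\[
\mathfrak J(n;\mathbf y)=\big(c_s+O(x^{-\eps})\big)H^{s-1}/x.
\]
Every prime in \eqref{eq:weighted} satisfies $\log p_i=L+O(x^{-\eps})$. Hence $R(n;\mathbf y)=(1+O(x^{-\eps}))L^s\mathcal R_s(n,H)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:almost}}\label{sec:almost}

Let $s\in\{3,4\}$. We may assume that $A\geq1$ and $\eps<1/10$. Let $\mathcal E$ be the set of admissible $n\in(N,2N]$ with $\mathcal R_s(n,n^{1/s+\eps})=0$. By dyadic summation, the first assertion will follow once we show that $|\mathcal E|\ll N(\log N)^{-A}$ for large $N$. Put
\[
x=\sqrt{N/s},\qquad H=x^{2/s+\eps},\qquad\mathcal N(y)=\{n\in\Z:|n-sy^2|\leq X\}.
\]
Take $B\geq4A$ large enough for Proposition~\ref{prop:minor} with $u=2s$ and with $A+2$ in place of $A$.

Let $y\in[x,2x]$ be $4B$-regular, and put $\mathbf y=(y,\dots,y)$. By Bessel's inequality and Proposition~\ref{prop:minor},
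\[
\sum_{n\in\Z}\Big|\int_\minor S(\alpha;y)^se(-n\alpha)\rd\alpha\Big|^2\leq\int_\minor|S(\alpha;y)|^{2s}\rd\alpha\ll\frac{H^{2s}}{XL^{A+2}}.
\]
Thus the contribution of the minor arcs to $R(n;\mathbf y)$ has modulus at most $H^s/(XL)$ for all but $O(XL^{-A})$ integers $n$.

For $n\in\mathcal N(y)$ we have $|n-sy^2|/(4yH)\leq1/4$, so Lemma~\ref{lem:integral} gives $\mathfrak J(n;\mathbf y)\gg H^s/X$. By Proposition~\ref{prop:major} and Lemma~\ref{lem:series}(2), the major arcs contribute $\gg H^s/(XL^{1/2})$ for all but $O(XL^{-A})$ admissible $n\in\mathcal N(y)$. Hence $R(n;\mathbf y)>0$ for all but $O(XL^{-A})$ admissible $n\in\mathcal N(y)$.

If $n\in\mathcal N(y)\cap(N,2N]$ and $|p-y|\leq H$, then $|p-\sqrt{n/s}|\leq2H\leq n^{1/s+\eps}$. We have therefore shown that
\[
|\mathcal E\cap\mathcal N(y)|\ll XL^{-A}
\]
for every $4B$-regular $y\in[x,2x]$. For the other $y$ we use the trivial bound $O(X)$ together with Lemma~\ref{lem:regular}(2).

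Each $n\in\mathcal E$ belongs to $\mathcal N(y)$ whenever $0\leq y-\sqrt{n/s}\leq H/(4s)$, and all such $y$ lie in $[x,2x]$. Consequently
\[
\frac{H}{4s}|\mathcal E|\leq\int_x^{2x}|\mathcal E\cap\mathcal N(y)|\rd y\ll xXL^{-A}.
\]
This gives $|\mathcal E|\ll x^2L^{-A}\ll N(\log N)^{-A}$, as required.

For the second assertion, suppose that $n\leq N$ and $n=p_1^2+\dots+p_4^2$ with $|p_i-\sqrt{n/4}|\leq\delta n^{1/4}$. Put $k=p_1+\dots+p_4$. Then
\[
0\leq4n-k^2=\sum_{i<j}(p_i-p_j)^2\leq24\delta^2N^{1/2}.
\]
There are at most $2N^{1/2}$ possible values of $k$, and each allows at most $6\delta^2N^{1/2}+1$ values of $n$. So there are at most $12\delta^2N+2N^{1/2}$ such $n$. \qed

\end{document}
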